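\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\hit}{hit}
\DeclareMathOperator{\miss}{miss}

\title{Optimal Online Weighted Connectivity Augmentation, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The online Weighted Connectivity Augmentation Problem (WCAP) starts from a $k$-edge-connected graph with $n$ vertices and a set of priced links. Whenever a pair of vertices is requested, enough links must be bought to make the pair $(k+1)$-edge-connected. Garg, Hommelsheim, and Lindermayr recently found a deterministic polynomial-time algorithm with the optimal competitive ratio $O(\log n)$. They reduce the graph to a cactus and then to a cycle, distribute cuts among chains with a search tree, and serve each chain by restarting a primal-dual algorithm under growing budgets.

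We give a short, self-contained proof of their theorem. It uses one primal-dual algorithm on the original graph, with no cactus, cycle, search tree, budgets, or restarts. Two ideas make this possible. Grouping cuts by their number of vertices yields the chains, and an elementary inequality for three cuts then takes over the role of the cycle. One additional linear constraint on the dual variables does the work of the entire restarting procedure.
\end{abstract}

\section{Introduction}

A basic way to make a network more reliable is to raise its edge connectivity by one as cheaply as possible. In the \emph{Weighted Connectivity Augmentation Problem} (WCAP), the network is a $k$-edge-connected graph $G$ with $n$ vertices, and the edges that may be added form a set $L$ of \emph{links} with nonnegative costs.

The online version reveals $G$, $L$, and the costs at the start, followed by a sequence of vertex pairs. Before it sees the next pair, the algorithm has to own links that make the current pair $(k+1)$-edge-connected. Purchases are final, and their total cost is compared with that of a cheapest solution for the whole sequence.

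Gupta, Krishnaswamy, and Ravi~\cite{GKR12} showed that the competitive ratio is $\Omega(\log n)$ already when $G$ is a tree, even with randomization. Naor, Umboh, and Williamson~\cite{NUW22} matched this bound on trees. On general graphs, Garg and Subramanian~\cite{GS26} achieved $O(\log n)$ for unit costs and $O(\log^2 n)$ for arbitrary costs. Garg, Hommelsheim, and Lindermayr~\cite{GHL26} then settled the problem with a deterministic $O(\log n)$-competitive algorithm.

To our knowledge, theirs is the only proof of this bound. It first turns $G$ into a cactus~\cite{DKL76,GS26} and the cactus into a cycle~\cite{GGJS21}. On the cycle, it nests three algorithms. The outer one selects cuts and sorts them into chains using a binary search tree. The inner one covers a chain by the primal-dual method. These two together lose a factor $O(\log^2 n)$, so a third algorithm is placed between them. It simulates the inner one, aborts it when a budget is exceeded, buys extra links, and starts a new copy with a larger budget.

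\subsection{Our Results}

We prove the main theorem of~\cite{GHL26} with a single algorithm that runs directly on $G$.

\begin{theorem}\label{thm:main}
For arbitrary $k\ge1$ and arbitrary nonnegative link costs, online WCAP on $n$ vertices has a deterministic polynomial-time algorithm with competitive ratio at most $616\lceil\log_2 n\rceil$.
\end{theorem}

We have not optimized the constant. The only outside facts we use are the two standard uncrossing inequalities for cuts and, for the running time, a maximum flow algorithm. Table~\ref{tab:comparison} shows what becomes of each component of the earlier proof.

\begin{table}[h]
\centering
\caption{The two proofs of the $O(\log n)$ bound.}\label{tab:comparison}
\smallskip
\begin{tabular}{@{}lll@{}}
\toprule
Component & \cite{GHL26} & \textbf{This paper}\\
\midrule
Reductions & graph to cactus, cactus to cycle & none\\
Chain of a cut & pivot in a binary search tree & nested cuts of similar size\\
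Links bought for a cut & extreme links along the cycle & any minimal sufficient set\\
Saving the second logarithm & simulation, budgets, restarts & one more dual constraint\\
Algorithms & three, nested & one\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical Overview}

\paragraph{What we keep.}
The outline comes from~\cite{GHL26}, which in turn builds on~\cite{NUW22}. The algorithm always works on a minimal uncovered minimum cut between the requested vertices. These cuts form a laminar family, which is split into chains. For each cut, a dual variable rises until some link becomes tight, and at most four \emph{representatives} of that link's cost are bought. We also borrow two steps of the analysis: tight links of equal cost overlap little, and on each chain an optimal solution splits according to which links cover the largest cut. All of this is proved below.

\paragraph{Sizes instead of a cycle.}
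We put two nested cuts into the same chain if their sizes round down to the same power of $3/2$. This can be decided online, and every vertex meets $O(\log n)$ chains. As representatives we take any inclusion-wise minimal set of links that does the job. If it had five members, we would find three minimum cuts that have a common vertex and a private vertex each. Counting edges shows that no such triple exists.

\paragraph{A constraint instead of restarts.}
Let $\hit(\ell)$ be the dual value of the cuts in a chain that a link $\ell$ covers, and let $\miss(\ell)$ be the dual value of the other cuts in the chain. In place of the usual constraint $\hit(\ell)\le c_\ell$, we impose
\[
\hit(\ell)\le\lceil\log_2 n\rceil\, c_\ell
\qquad\text{and}\qquad
\hit(\ell)\le c_\ell+2\miss(\ell)
\]
on every link. Both constraints are loose enough that the dual value pays for the algorithm up to a constant factor. The second one bounds the dual value of the whole chain by $c_\ell+3\miss(\ell)$ for \emph{every} $\ell$. The analysis may therefore choose, in hindsight, one optimal link per chain that is charged only its own cost. By the first constraint, the remaining optimal links are charged $O(\log n)$ times their cost, and for the right choice each link suffers this on at most one chain. The restarts of~\cite{GHL26} compensate for not knowing the chosen link in advance. Our algorithm has no need to know it.

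\subsection{Related Work}

\paragraph{Online augmentation.}
Naor, Umboh, and Williamson~\cite{NUW22} analyze their algorithm on a rooted path through a dual solution that overloads links at the root by a constant factor and other links by a factor $O(\log n)$. Our first constraint is their second condition. Our second constraint replaces their first condition and does not refer to a root. Hathcock, Subramanian, Umboh, and Zlatin~\cite{HSUZ26} study the more general model in which the adversary requests individual minimum cuts. By way of cycles and geometric hitting set, they obtain a randomized ratio of $O(\log n\log\log n)$, and $O(\log n)$ for unit costs.

\paragraph{Classical tools.}
The uncrossing of minimal violated sets is familiar from offline network design~\cite{WGMV95}. Grouping the nodes of a tree by the logarithm of their subtree size is a standard variant of the heavy-path decomposition~\cite{ST83} used in~\cite{NUW22}. The edge count for three cuts is the three-way submodular inequality~\cite[Problem~6.48]{Lov93}.

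\section{Preliminaries}

\paragraph{Graphs and cuts.}
Let $G=(V,E)$ be a $k$-edge-connected undirected multigraph with $k\ge1$ and $n=|V|\ge2$. For a graph $H$ on $V$, let $d_H(S)$ count the edges with exactly one endpoint in $S$. All $I,J\subseteq V$ satisfy the uncrossing inequalities
\begin{equation}\label{eq:uncross}
d_H(I)+d_H(J)\ \ge\ \max\bigl\{\,d_H(I\cap J)+d_H(I\cup J),\ \ d_H(I\setminus J)+d_H(J\setminus I)\,\bigr\}.
\end{equation}
Fix a vertex $r$. A \emph{$k$-cut} is a set $I\subseteq V\setminus\{r\}$ with $d_G(I)=k$. There are at most $\binom n2$ of them, and they can be listed in deterministic polynomial time~\cite{DKL76}. This classical fact matters only for the running time, and Appendix~\ref{app:list} gives a short proof.

\paragraph{Requests and solutions.}
Each link $\ell\in L$ joins two vertices of $V$ and has a cost $c_\ell\ge0$. It \emph{covers} a set $S$ if $S$ contains exactly one of its endpoints, and $\delta_L(S)$ is the set of all such links. A set of links covers $S$ if one of its members does. Likewise, $S$ \emph{separates} a request $\{s,t\}$ if it contains exactly one of $s$ and $t$.

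A set $F\subseteq L$ \emph{serves} a request if $d_{G+F}(S)\ge k+1$ for all $S$ that separate it. We have $d_G(S)\ge k$ for such $S$, and we may replace $S$ by its complement. Hence $F$ serves a request exactly when it covers all $k$-cuts that separate the request. A set that serves all requests is \emph{feasible}, and as usual $L$ is assumed to be feasible. An algorithm is \emph{$\rho$-competitive} if it pays at most $\rho\cdot c(F^*)$ for every feasible $F^*$, where $c(F^*)=\sum_{\ell\in F^*}c_\ell$.

\paragraph{Three minimum cuts.}
Apart from~\eqref{eq:uncross}, we need just one structural property of minimum cuts.

\begin{lemma}[Three-Cut Lemma]\label{lem:three}
Let $X_1,X_2,X_3\subseteq V$ have a common vertex and satisfy $d_G(X_i)=k$ for all $i$. Then one of these sets is contained in the union of the other two.
\end{lemma}

\begin{proof}
Label each vertex with the vector in $\{0,1\}^3$ that records which $X_i$ contain it. Let $P_0,\dots,P_3$ be the sets of vertices labeled $111$, $100$, $010$, and $001$. If the claim fails, these four disjoint sets are nonempty, so $\sum_i d_G(P_i)\ge4k$.

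An edge contributes the Hamming distance of its two labels to $\sum_i d_G(X_i)$. It contributes at most $2$ to $\sum_i d_G(P_i)$. This contribution is $0$ if the labels agree, and it is $2$ only if the edge joins two different sets $P_i$, whose labels are at distance $2$. Thus $4k\le\sum_i d_G(P_i)\le\sum_i d_G(X_i)=3k$, which is impossible.
\end{proof}

\section{Online Weighted Connectivity Augmentation}

This section proves Theorem~\ref{thm:main}. We write $\lambda=\lceil\log_2 n\rceil\ge1$.

\paragraph{Cost classes.}
The algorithm buys all links of cost zero at the start. We round every other cost up to a power of $2$, which at most doubles the competitive ratio. From now on, $c$ denotes the rounded costs.

\subsection{Splitting Exposed Cuts into Chains}

Let $F$ be the set of links bought so far. While the current request is not served, the algorithm \emph{exposes} a $k$-cut that is inclusion-wise minimal among those that separate the request and are not covered by $F$. It then buys links that cover this cut. The two lemmas of this subsection hold no matter which links it buys. The first is the uncrossing argument of~\cite{GHL26}, carried out in $G$.

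\begin{lemma}\label{lem:laminar}
Any two exposed cuts are disjoint or nested.
\end{lemma}

\begin{proof}
Let $I$ be exposed before $J$, and let $H=G+F$ at the moment when $I$ is exposed. Neither cut is covered yet, so $d_H(I)=d_H(J)=k$. Suppose that they are neither disjoint nor nested. Then the four sets on the right of~\eqref{eq:uncross} are nonempty and avoid $r$, so each has $d_H\ge d_G\ge k$, and~\eqref{eq:uncross} forces equality throughout. In particular, $I\cap J$ and $I\setminus J$ are uncovered $k$-cuts. They partition $I$, so one of them separates the request for which $I$ is exposed. This contradicts the minimality of $I$.
\end{proof}

The \emph{level} of a $k$-cut $I$ is $\lfloor\log_{3/2}|I|\rfloor$. As $1\le|I|<2^\lambda<(3/2)^{2\lambda}$, there are at most $2\lambda$ levels. Two $k$-cuts $I$ and $J$, possibly equal, are \emph{close} if they are nested and have the same level. In that case $|J|>\frac23|I|$.

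\begin{lemma}\label{lem:chains}
Closeness is an equivalence relation on the exposed cuts.
\end{lemma}

\begin{proof}
Only transitivity needs an argument. Suppose that $I$ and $K$ are close to $J$ but not to each other. They have the same level, so they are disjoint by Lemma~\ref{lem:laminar}. Each of them is nested with $J$. Neither can contain $J$, as it would then meet the other. Hence both lie in $J$, which gives the contradiction $|J|\ge|I|+|K|>\frac43|J|$.
\end{proof}

We call the equivalence classes \emph{chains}. A chain is totally ordered by inclusion, has fewer than $n$ members, and lies on one level. We use two properties of chains.
\begin{enumerate}
\item[(C1)] If two cuts from different chains intersect, then their levels differ, and the cut of higher level contains the other. This follows from Lemma~\ref{lem:laminar}.
\item[(C2)] The cuts of a chain that a given link covers are consecutive. Indeed, if a link covers $I$ and $K\supseteq I$, then it joins $I$ to $V\setminus K$, so it covers every set in between.
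\end{enumerate}

\subsection{A Primal-Dual Algorithm with Two Constraints}

Let $I$ be a $k$-cut and let $A\subseteq\delta_L(I)$. A set of \emph{representatives} for $(I,A)$ is an inclusion-wise minimal set $D\subseteq A$ with the following property: every $k$-cut that is close to $I$ and covered by $A$ is covered by $D$. This refers to all $k$-cuts of $G$, exposed or not, so it does not depend on future requests. One finds $D$ by deleting links from $A$ for as long as the property persists.

\begin{lemma}[Representative Lemma]\label{lem:rep}
Every set of representatives has at most four links.
\end{lemma}

\begin{proof}
By minimality, each link of $D$ has a private $k$-cut, which is close to $I$ and covered by this link alone among the links of $D$. If $|D|\ge5$, then three links $\ell_1,\ell_2,\ell_3$ have private cuts $J_1,J_2,J_3$ that all lie in $I$ or all contain $I$. In the first case, let $W=I$ and $X_i=J_i$. Each $X_i$ omits less than a third of $I$, so the three sets have a common vertex. In the second case, let $W=V\setminus I$ and $X_i=V\setminus J_i$. These three sets have the common vertex $r$.

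In both cases, $X_i\subseteq W$ and $d_G(X_i)=k$. The link $\ell_i$ has exactly one endpoint $w_i$ in $W$, and it covers $J_j$ if and only if $w_i\in X_j$. So for each $i$, the vertex $w_i$ lies in $X_i$ and in neither of the other two sets, contrary to Lemma~\ref{lem:three}.
\end{proof}

\paragraph{The algorithm.}
Each exposed cut $I$ receives a value $y_I\ge0$. For a chain $\cC$ and a link $\ell$, we sum over the cuts exposed so far to define
\[
y(\cC)=\sum_{I\in\cC}y_I,\qquad
\hit_\cC(\ell)=\sum_{I\in\cC:\ \ell\in\delta_L(I)}y_I,\qquad
\miss_\cC(\ell)=y(\cC)-\hit_\cC(\ell).
\]
For all $\cC$ and $\ell$, Algorithm~\ref{alg:main} maintains an \emph{absolute} and a \emph{relative} constraint:
\begin{align}
\hit_\cC(\ell)&\le\lambda\,c_\ell, \tag{A}\label{eq:abs}\\
\hit_\cC(\ell)&\le c_\ell+2\miss_\cC(\ell). \tag{R}\label{eq:rel}
\end{align}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Primal-dual algorithm for online WCAP}\label{alg:main}
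$F\gets\{\ell\in L: c_\ell=0\}$.\;
\ForEach{request $\{s,t\}$}{
  \While{$F$ does not serve $\{s,t\}$}{
    Expose a minimal $k$-cut $I$ that separates $\{s,t\}$ and is not covered by $F$.\;
    Let $\cC$ consist of the exposed cuts close to $I$, including $I$.\;
    Raise $y_I$ from $0$ until \eqref{eq:abs} or \eqref{eq:rel} is tight for $\cC$ and some link $\ell_I\in\delta_L(I)$.\;
    Add to $F$ a set of representatives for $\bigl(I,\{\ell\in\delta_L(I): c_\ell=c_{\ell_I}\}\bigr)$.\;
  }
}
\end{algorithm}

\paragraph{Correctness.}
The constraints hold when all values are zero. Raising $y_I$ does not affect other chains. In the chain of $I$, it increases $\hit_\cC$ for the links that cover $I$ and $\miss_\cC$ for the others. Only the former can violate a constraint, and the algorithm stops before this happens, possibly at $y_I=0$. It does stop, because $L$ is feasible and hence $\delta_L(I)\neq\emptyset$. As $I$ is close to itself and covered by $\ell_I$, the representatives cover $I$. So no cut is exposed twice, and every request is eventually served.

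\paragraph{The cost of a chain.}
Following~\cite{GHL26}, we call $\ell_I$ the \emph{trigger} of $I$. Its cost is positive, since $I$ was uncovered. By Lemma~\ref{lem:rep}, the iteration for $I$ costs at most $4c_{\ell_I}$.

\begin{lemma}\label{lem:primal}
At the end of the algorithm, every chain $\cC$ satisfies $\sum_{I\in\cC}c_{\ell_I}\le11\,y(\cC)$.
\end{lemma}

\begin{proof}
Let $Y$ be the final value of $y(\cC)$. Call a trigger \emph{absolute} if~\eqref{eq:abs} was tight for it when it was chosen, and \emph{relative} otherwise. In either case, $c_{\ell_I}\le\hit_\cC(\ell_I)\le Y$.

\smallskip
\textbf{Two groups per cost.}
Fix a cost $b$, and list by inclusion the cuts of $\cC$ whose trigger costs $b$. No link of cost $b$ covers two listed cuts. Otherwise, the representatives bought for the earlier one would cover the later one, which could then not be exposed. Thus, if $I\subsetneq J\subsetneq K$ are listed, neither $\ell_I$ nor $\ell_K$ covers $J$. By~(C2), within $\cC$, the link $\ell_I$ covers only cuts smaller than $J$, and $\ell_K$ covers only cuts larger than $J$. Now divide the triggers of cost $b$ into two \emph{groups}, according to whether their cut has an odd or an even position in the list. We have shown that \emph{no cut of $\cC$ is covered by two triggers of the same group}.

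\smallskip
\textbf{Absolute triggers.}
An absolute trigger of cost $b$ covers cuts of total value $\lambda b$. The absolute triggers of one group therefore cost at most $Y/\lambda$ together. The range $(Y/n,Y]$ contains at most $\lambda$ powers of $2$, which account for at most $2\lambda$ groups and a cost of at most $2Y$. The triggers of cost at most $Y/n$ add at most $Y$, since $|\cC|<n$. In total, the absolute triggers cost at most $3Y$.

\smallskip
\textbf{Relative triggers.}
Let $Y_I$ be the value of $y(\cC)$ when a relative trigger $\ell_I$ of cost $b$ is chosen. At that moment \eqref{eq:rel} is tight, so
\[
Y_I\ge b,\qquad \hit_\cC(\ell_I)\ge\tfrac23Y_I,\qquad \miss_\cC(\ell_I)\le\tfrac13Y_I.
\]
A later relative trigger $\ell_J$ of the same group misses all cuts of $\cC$ that $\ell_I$ covers. Hence $\frac13Y_J\ge\frac23Y_I$, that is, $Y_J\ge2Y_I$. If the group has $m\ge1$ relative triggers, it follows that $2^{m-1}b\le Y$. Let $B$ be the largest power of $2$ with $B\le Y$, and write $b=B/2^i$. Then $m\le i+1$, so all relative triggers together cost at most
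\[
2\sum_{i\ge0}(i+1)\frac{B}{2^i}=8B\le8Y. \qedhere
\]
\end{proof}

\subsection{Combining the Chains}

It remains to compare the values $y(\cC)$ with an offline solution. We divide that solution as in~\cite{NUW22,GHL26} and apply one constraint to each part.

\begin{lemma}\label{lem:dual}
At the end of the algorithm, every feasible set $F^*$ satisfies $\sum_\cC y(\cC)\le7\lambda\, c(F^*)$.
\end{lemma}

\begin{proof}
Each exposed cut separates a request, so $F^*$ covers it. Consider a chain $\cC$ with largest cut $M_\cC$. Among the links of $F^*$ that cover $M_\cC$, let $f_\cC$ cover the most cuts of $\cC$. By~(C2), each of these links covers a final segment of the chain, so $f_\cC$ covers every cut of $\cC$ that any of them covers. The cuts that $f_\cC$ misses are thus covered by
\[
S_\cC=\{\ell\in F^*:\ \ell\text{ covers some cut of }\cC\text{ but not }M_\cC\}.
\]
Applying \eqref{eq:rel} to $f_\cC$ and \eqref{eq:abs} to the links of $S_\cC$ yields
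\begin{equation}\label{eq:chain}
y(\cC)\ \le\ c_{f_\cC}+3\miss_\cC(f_\cC)\ \le\ c_{f_\cC}+3\sum_{\ell\in S_\cC}\hit_\cC(\ell)\ \le\ c_{f_\cC}+3\lambda\, c(S_\cC).
\end{equation}

By~(C1), a vertex lies in at most one set $M_\cC$ per level. A link has two endpoints and there are at most $2\lambda$ levels, so each link equals $f_\cC$ for at most $4\lambda$ chains.

Moreover, each link lies in $S_\cC$ for at most one chain. Suppose that $\ell\in S_\cC\cap S_{\cC'}$, where $\cC\neq\cC'$ and the level of $\cC$ is at most that of $\cC'$. Since $\ell$ covers a subset of $M_\cC$ but not $M_\cC$, both of its endpoints are in $M_\cC$. It also covers some $J\in\cC'$, so $J$ meets $M_\cC$ without containing it. This contradicts~(C1).

Summing~\eqref{eq:chain} over all chains therefore gives at most $4\lambda\,c(F^*)+3\lambda\,c(F^*)$.
\end{proof}

\subsection{The Competitive Ratio}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
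Algorithm~\ref{alg:main}, with any fixed tie-breaking rule, is deterministic and serves all requests. For every feasible $F^*$, Lemmas~\ref{lem:rep}, \ref{lem:primal}, and~\ref{lem:dual} give
\[
c(F)\ \le\ 4\sum_\cC\sum_{I\in\cC}c_{\ell_I}\ \le\ 44\sum_\cC y(\cC)\ \le\ 308\lambda\,c(F^*).
\]
For the original costs, the ratio is thus at most $616\lambda$.

For the running time, list the $k$-cuts once at the start. Each is exposed at most once. An iteration finds $I$, its chain, and the representatives by scanning this list and $L$ polynomially often. It sets $y_I$ to the least slack in~\eqref{eq:abs} or~\eqref{eq:rel} among the links of $\delta_L(I)$. By induction, $y_I$ is an integer multiple of the smallest positive rounded cost, and it is at most $\lambda$ times the largest cost. So all numbers have polynomial length.
\end{proof}

\section{Conclusion}

One primal-dual algorithm, run on the given graph, attains the optimal ratio $O(\log n)$ for online WCAP. The relative constraint lets the analysis exempt one link per chain from the logarithmic loss, and the algorithm never has to identify that link.

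The proof relies on the freedom to choose which cut to cover next, since this is what makes the exposed cuts laminar. It therefore does not extend as it stands to the model of~\cite{HSUZ26}, where the adversary may request crossing cuts. We do not know whether a constraint like~\eqref{eq:rel} leads to a deterministic $O(\log n)$ ratio for arbitrary costs in that model.

\appendix

\section{Listing the Minimum Cuts}\label{app:list}

The cactus is not needed for the running time either. We use the known idea of identifying a minimum cut by a few terminals (see, for example,~\cite{BCW22}).

Given a $k$-cut $I$, choose a minimal nonempty $T\subseteq I$ such that every $k$-cut containing $T$ contains $I$. Suppose that $T$ has three distinct vertices $w_1,w_2,w_3$. By minimality, for each $i$ some $k$-cut $J_i$ contains $T\setminus\{w_i\}$ but not all of $I$, and hence not $w_i$. The sets $V\setminus J_i$ share $r$, and $w_i$ lies only in the $i$th of them, contrary to Lemma~\ref{lem:three}. So $|T|\le2$. Furthermore, $I$ is the smallest source side of a minimum cut between $T$ and $r$, which one maximum flow computation finds. There are $(n-1)+\binom{n-1}2=\binom n2$ candidates for $T$. Trying all of them and keeping the resulting sets with $d_G=k$ lists every $k$-cut.

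\end{document}
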